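\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=35mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Smooth stable isotopy of surfaces via concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that topologically isotopic smooth surfaces in a compact $4$-manifold become smoothly isotopic after enough $S^2\times S^2$ summands are added to the $4$-manifold. Galvin, Orson and Powell proved this under a hypothesis on either the homology classes of the surfaces or the fundamental group, and asked whether it always holds. Our proof needs neither hypothesis and uses no pseudo-isotopy theory. It replaces the isotopy by a smooth concordance, standardises a Heegaard splitting, and applies the Norman trick.
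\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, compact, connected $4$-manifold, and write $W_g$ for the connected sum of $g$ copies of $S^2\times S^2$. The manifolds $X\# W_g$ are the \emph{stabilisations} of $X$. Many differences between the smooth and topological categories disappear on stabilising. For instance, by theorems of Wall~\cite{Wall} and Gompf~\cite{Gompf}, two closed, orientable, smooth $4$-manifolds that are homeomorphic have diffeomorphic stabilisations. Galvin, Orson and Powell posed the corresponding problem for isotopy of surfaces.

\begin{question}[{\cite[Question~1.1]{GOP}}]\label{q:main}
Does a topological isotopy between smooth surfaces in $X$ guarantee a smooth isotopy between them in $X\# W_g$, for some $g$?
\end{question}

Galvin~\cite[Theorem~1.2]{Galvin} showed that it does when $X$ is simply connected. The main result of Galvin--Orson--Powell~\cite[Theorem~A]{GOP} extends this, for orientable $X$, to two situations. In the first, each component of the surface has zero $\Z/2$-intersection number with every class in $H_2(X;\Z/2)$. In the second, the group $\pi=\pi_1(X)$ has $\Wh_2(\pi)=0$, no $2$-torsion in $H_1(\pi;\Z)$, and vanishing assembly map $H_2(\pi;\Z_{(2)})\to L_6(\Z\pi)_{(2)}$. The general case is recorded as open in~\cite{GK}. We give a short proof that covers both situations at once, because it makes no use of either hypothesis.

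Let $\Sigma_0,\Sigma_1\subseteq X$ be smooth, compact, proper surfaces with $\partial\Sigma_0=\partial\Sigma_1$.

\begin{thmx}\label{thm:main}
If $\Sigma_0$ and $\Sigma_1$ are topologically isotopic rel.\ boundary, then for some $g\geq 0$ they are smoothly isotopic rel.\ boundary in $X\# W_g$.
\end{thmx}

The surfaces may be disconnected, and both they and $X$ may be nonorientable or have boundary. We deduce Theorem~\ref{thm:main} from a statement that lies entirely in the smooth category. Write $X_i:=X\sm\Sigma_i$, and $E_Y:=(X\times I)\sm Y$ for a submanifold $Y\subseteq X\times I$.

\begin{thmx}\label{thm:concordance}
Let $C\subseteq X\times I$ be a smooth concordance from $\Sigma_0$ to $\Sigma_1$. Suppose there is a group $\Gamma$ and a homomorphism $\rho\colon\pi_1(E_C)\to\Gamma$ such that
\[
\pi_1(X_i)\longrightarrow\pi_1(E_C)\xrightarrow{\ \rho\ }\Gamma
\]
is an isomorphism for $i=0,1$. Then for some $g\geq0$ the surfaces $\Sigma_0$ and $\Sigma_1$ are smoothly isotopic rel.\ boundary in $X\# W_g$.
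\end{thmx}

\begin{remark}
Cha--Kim~\cite{CK} showed that no stabilisation is needed for connected surfaces in an orientable $X$ whose boundary has a geometric dual in $\partial X$. In the other direction, examples of Galvin--Kasprowski~\cite{GK} in nonorientable $4$-manifolds show that Theorem~\ref{thm:main} fails if isotopy is replaced throughout by equivalence of pairs.
\end{remark}

\subsection*{Outline of the proof}
Each of the remaining sections carries out one step.
\begin{itemize}[leftmargin=*]
\item In Section~\ref{sec:smoothing}, we approximate the trace of the topological isotopy by a smooth concordance and construct $\rho$. This reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:concordance}.
\item In Section~\ref{sec:extrema}, we use $\rho$ to trade the local minima and maxima of the concordance for $S^1\times S^2$ summands. The middle level $F$ of the resulting $3$-manifold is then obtained from each $\Sigma_i$ by adding tubes.
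\item In Section~\ref{sec:discs}, we give a criterion for two compressions of one surface to be isotopic in a stabilisation. This is the only place where $X$ is stabilised.
\item In Section~\ref{sec:completing}, we regard $F$ as a Heegaard surface, and use the Reidemeister--Singer theorem to arrange that the criterion applies.
\end{itemize}

\subsection*{Discussion of the proof}
The argument in~\cite{GOP} concerns maps of the ambient manifold. A homeomorphism is corrected to a stable diffeomorphism, a topological pseudo-isotopy to a smooth one, and that in turn to a stable isotopy. Each step has its own obstruction and its own realisation theorem, and the hypotheses above are needed for the second step. We never smooth a map of $X$, so these obstructions do not arise.

We pass between the categories once, by the theorem of Daher--Powell~\cite{DP} on smoothing $3$-manifolds in $5$-manifolds. This is the only deep result about topological manifolds that we use. It yields just a concordance, which is far weaker than a stable isotopy: all $2$-knots are concordant, whereas stabilising preserves the knot group. The gap is closed by Theorem~\ref{thm:concordance}, whose key step is Proposition~\ref{prop:norman}. The point is that a compressing disc with a dual disc can be rerouted at will without changing the compressed surface, provided it avoids that dual. This leaves enough freedom for the Norman trick~\cite{Norman}, and no intersection number has to be computed.

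Several ingredients have precedents. Baykur--Sunukjian~\cite{BS} obtained a common tubing of two homologous surfaces from a handle decomposition of a $3$-manifold between them. Sunukjian~\cite{Sunukjian} used ambient surgery on concordances to control the fundamental group of the complement. Malech~\cite{Malech} converted isotopy after adding a tube into isotopy in a stabilisation, by a different method, for isotopies that preserve a neighbourhood of a suitable loop. Lemma~\ref{lem:dual} is the usual symmetry of a capped surface~\cite[\S2.3]{FQ}, and Lemma~\ref{lem:trivial} follows Boyle's classification of tubes~\cite{Boyle}. Tubing into the spheres of a stabilisation is also central to Quinn's stable isotopy theorem for diffeomorphisms~\cite{Quinn}.

\subsubsection*{Conventions}
\begin{itemize}[leftmargin=*]
\item Isotopies of surfaces in $X$ are ambient and fix $\partial X$ pointwise. Everything is smooth unless called topological, corners are rounded without comment, and $\approx$ denotes smooth isotopy. After an isotopy, $\Sigma_0$ and $\Sigma_1$ are products in a collar of $\partial X$.
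\item A \emph{cobordism} from $\Sigma_0$ to $\Sigma_1$ is a compact $3$-manifold $Y\subseteq X\times I$, a product near the boundary, with $\partial Y=(\Sigma_0\times\{0\})\cup(\partial\Sigma_0\times I)\cup(\Sigma_1\times\{1\})$. It is a \emph{concordance} if it is diffeomorphic to $\Sigma_0\times I$, respecting this decomposition.
\item The sum with $W_g$ is formed in a ball missing $\Sigma_0\cup\Sigma_1$. Its position is immaterial, since $X\sm(\Sigma_0\cup\Sigma_1)$ is connected. The track of an isotopy of a surface is compact and has measure zero. So we choose the ball to miss the finitely many surfaces, discs and isotopies in $X$ that occur in the proof, and these persist in $X\# W_g$.
\item A \emph{push-off} of a path or loop in a codimension two submanifold is a lift to the boundary circle bundle of a tubular neighbourhood. A loop is \emph{null} if some push-off of it is null-homotopic in the complement of the submanifold. By homotopy lifting, this depends only on the free homotopy class of the loop in the submanifold. Powers of null loops are null.
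\end{itemize}

\section{Replacing the topological isotopy by a smooth concordance}\label{sec:smoothing}

In this section we show that topologically isotopic surfaces satisfy the hypothesis of Theorem~\ref{thm:concordance}. We need the following result, in which neither manifold is assumed orientable.

\begin{theorem}[{\cite[Theorem~A]{DP}}]\label{thm:DP}
Let $Y$ be a compact $3$-manifold and $M$ a compact, connected, smooth $5$-manifold. Every locally flat, proper topological embedding $Y\to M$ that is smooth near $\partial Y$ is homotopic rel.\ boundary to a smooth embedding, by an arbitrarily small homotopy.
\end{theorem}

\begin{proposition}\label{prop:concordance}
If $\Sigma_0$ and $\Sigma_1$ are topologically isotopic, then there exist $C$ and $\rho$ as in Theorem~\ref{thm:concordance}, with $\Gamma=\pi_1(X_0)$.
\end{proposition}

\begin{proof}
Let $h_t$ be a topological isotopy of $X$ with $h_0=\mathrm{Id}$ and $h_1(\Sigma_0)=\Sigma_1$. By adding an exterior collar and reparametrising, we may assume that $h_t$ is the identity near $\partial X$ and is independent of $t$ near $t=0,1$. Put $H(x,t):=(h_t(x),t)$. The homeomorphism of surfaces $h_1|\colon\Sigma_0\to\Sigma_1$ is isotopic to a diffeomorphism, relative to a neighbourhood of the boundary. So the locally flat submanifold $H(\Sigma_0\times I)$ has a parametrisation by $\Sigma_0\times I$ that is smooth near the boundary.

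Let $N$ be a closed tubular neighbourhood of $\Sigma_0$. Apply Theorem~\ref{thm:DP}, with a homotopy so small that it stays in the interior of $H(N\times I)$ relative to $X\times I$. We obtain a smooth concordance $C$ such that $P:=H^{-1}(C)$ lies in $N\times I$, the inclusion $P\to N\times I$ is a homotopy equivalence, and $\partial P=\partial(\Sigma_0\times I)$.

Let $Z$ be obtained from $N\times I$ by removing the preimage of a thin open tubular neighbourhood of $C$. Write $\partial Z=\partial_PZ\cup\partial'Z$, where $\partial_PZ$ is the circle bundle over $P$ and $\partial'Z=Z\cap\partial(N\times I)$. The projection $N\times I\to N$ sends $\partial'Z$ into $N\sm\Sigma_0$. We extend this restriction to a map $Z\to N\sm\Sigma_0$, by lifting the projection $Z\to\Sigma_0$ through the bundle $N\sm\Sigma_0\to\Sigma_0$. The fibre is homotopy equivalent to $S^1$, so the only obstruction lies in
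\[
H^2(Z,\partial'Z;\mathcal{L})\cong H_3(Z,\partial_PZ;\mathcal{L}')\cong H_3(N\times I,P;\mathcal{L}')=0.
\]
Here $\mathcal{L}$ and $\mathcal{L}'$ are local systems pulled back from $N\times I$, and the isomorphisms are Poincar\'e--Lefschetz duality and excision.

Extend the resulting map by the projection to $X$ outside $N\times I$, and precompose with $H^{-1}$. This gives a map from the exterior of $C$ to $X_0$ that restricts to the inclusion at height $0$ and to $h_1^{-1}$ at height $1$. Let $\rho$ be the induced homomorphism.
\end{proof}

\section{Removing the local minima and maxima}\label{sec:extrema}

In this section we modify the concordance so that its height function has no local extrema, at the cost of adding $S^1\times S^2$ summands to it. We use two standard facts about the height function of a cobordism $Y\subseteq X\times I$, which we may assume is Morse.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
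\item\label{M1} On passing a critical point of index $j$, the level surface changes by surgery along a $3$-dimensional $j$-handle embedded in $X$, and the complement of $Y$ gains a $(j+1)$-handle~\cite[\S6.2]{GS}. Every such surgery comes from a cobordism with one critical point. For $j=1$ the surgery adds a tube along an arc $\beta$. If the tube carries an oriented meridian $m$ at one end of $\beta$ to a meridian $m'$ at the other, then the new $2$-handle imposes the relation $m=\beta m'\beta^{-1}$. Either orientation of $m'$ can be realised by a tube along $\beta$.
\item\label{M2} After an isotopy of $Y$, the critical points occur in order of increasing index, and those of equal index have equal height~\cite[Theorem~4.7]{BP}. This is general position: the cocore of a handle and the core of a later handle of no greater index have total dimension at most three.
\end{enumerate}

\begin{proposition}\label{prop:extrema}
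Given $C$ and $\rho$ as in Theorem~\ref{thm:concordance}, there is a cobordism $Y$ from $\Sigma_0$ to $\Sigma_1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{Y1} Every critical point of the height function on $Y$ has index $1$ or $2$.
\item\label{Y2} The map $\pi_1(X_i)\to\pi_1(E_Y)$ is an isomorphism for $i=0,1$.
\item\label{Y3} As an abstract cobordism, $Y$ is obtained from $\Sigma_0\times I$ by connected sum with some number $n$ of copies of $S^1\times S^2$. In each copy the loop $S^1\times\pt$ is null.
\end{enumerate}
\end{proposition}

\begin{proof}
Order the critical points of $C$ by \ref{M2}. Choose regular values $t_0<t_1$ such that the critical points below $t_0$ are exactly the minima and those above $t_1$ are exactly the maxima. Let $C'$ and $E'$ be the parts of $C$ and $E_C$ between these heights. By \ref{M1}, applied outwards from the middle, $E_C$ is obtained from $E'$ by adding $4$-handles. So $\pi_1(E')=\pi_1(E_C)$.

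We may assume that the level surface at height $t_0$ consists of $\Sigma_0$ and the boundaries of disjoint $3$-balls $\Delta_j\subseteq X_0$. Choose disjoint arcs $\gamma_j\subseteq C'$ from $\Sigma_0$ to $\partial\Delta_j$, and push-offs $\wt\gamma_j$ whose endpoints miss the balls. Transporting an oriented meridian $m_j$ of $\Sigma_0$ along $\wt\gamma_j$ gives a meridian $m_j'$ of $\partial\Delta_j$, with
\[
m_j=\wt\gamma_j\,m_j'\,\wt\gamma_j^{-1}\in\pi_1(E').
\]
Removing the balls from $X_0$ does not change its fundamental group, which maps onto $\Gamma$. So there are disjoint arcs $\beta_j\subseteq X_0\sm\bigcup_k\Delta_k$, at height $t_0$ and with the same endpoints as the $\wt\gamma_j$, such that
\begin{equation}\label{eq:beta}
\rho(\wt\gamma_j\beta_j^{-1})=1.
\end{equation}
Join $\Sigma_0$ to $\partial\Delta_j$ by a tube along $\beta_j$ that carries $m_j$ to $m_j'$. As the arcs miss the balls, the resulting surface is isotopic to $\Sigma_0$. Replace the part of $C$ below $t_0$ by the trace of this isotopy, followed by the index $2$ critical points that cut the tubes. Make the same modification, upside down, above $t_1$. The result $Y$ satisfies \ref{Y1}.

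The space $E_Y$ is obtained from $E'$ by adding $2$-handles, which impose the relations $m_j=\beta_jm_j'\beta_j^{-1}$ and their analogues at the top. These relations hold in $\Gamma$ by \eqref{eq:beta}, so $\rho$ descends to $\pi_1(E_Y)$. The maps $\pi_1(X_i)\to\Gamma$ are unchanged, since loops can be chosen to miss the balls and arcs. Hence $\pi_1(X_i)\to\pi_1(E_Y)$ is injective. It is surjective by \ref{Y1} and \ref{M1}. This proves \ref{Y2}, and shows that $\rho\colon\pi_1(E_Y)\to\Gamma$ is an isomorphism.

Abstractly, each extremum has been removed by deleting two balls from $C$ and identifying their boundary spheres. One ball surrounds the extremum and the other lies near the corresponding end of $C$. The loop $\ell_j$ that follows $\gamma_j$ and returns along the tube crosses this sphere once. It has a push-off homotopic to $\wt\gamma_j\beta_j^{-1}$, so it is null by \eqref{eq:beta}. In particular $\ell_j$ is null-homotopic in $X\times I$. By the choice of tube it preserves the normal orientation of $Y$, and therefore it preserves the local orientation of $Y$. Thus the sphere and $\ell_j$ determine an $S^1\times S^2$ summand with $\ell_j=S^1\times\pt$. The same holds at the top, which proves \ref{Y3}.
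\end{proof}

\section{Comparing two compressions of a surface in a stabilisation}\label{sec:discs}

In this section we prove our criterion for stable isotopy, and then give two lemmas that will be used to verify it. Throughout, $F\subseteq X$ is a proper surface.

\begin{definition}
A \emph{compressing disc} for $F$ is an embedded disc $D$ in the interior of $X$, nowhere tangent to $F$, with a thickening $D\times[-1,1]\subseteq X$ that meets $F$ exactly in $\partial D\times[-1,1]$. We use the same symbol for a disc and its thickening. A \emph{system} $A=(A_1,\dots,A_g)$ is a family of disjoint compressing discs, and $F_A$ denotes the surface obtained by replacing each $\partial A_i\times[-1,1]$ with $A_i\times\{\pm1\}$.
\begin{enumerate}[label=(\roman*)]
\item Two systems $A$ and $B$ of $g$ discs have \emph{dual boundaries} if $\partial A_i$ and $\partial B_j$ meet transversely in $F$, in exactly $\delta_{ij}$ points.
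\item They are \emph{dual} if, in addition, the discs have no other intersections, and $A_i$ and $B_i$ leave $F$ in opposite normal directions at their common point.
\item A system $A$ is \emph{negligible} if $\pi_1(X\sm(F\cup A))\to\pi_1(X\sm F)$ is injective.
\end{enumerate}
\end{definition}

\subsection{Dual systems and the Norman trick}

\begin{lemma}\label{lem:dual}
Let $A$ and $B$ be dual systems. Exchanging $A_i$ with $B_i$ gives a new pair of dual systems, and does not change the isotopy class of $F_A$. In particular $F_A\approx F_B$.
\end{lemma}

\begin{proof}
The new systems are dual by definition. A regular neighbourhood $R\subseteq F$ of $\partial A_i\cup\partial B_i$ is a punctured torus. Along $\partial A_i\cup\partial B_i$ there is a nowhere zero normal vector field to $F$ that points into $A_i$ and away from $B_i$. Extend it over $R$, and use it to thicken $R$ to $R\times[-\varepsilon,\varepsilon]\subseteq X$. The discs $A_i$ and $B_i$ are $2$-handles attached to opposite sides of this thickening, along curves that meet once in $R$. So the union is a $3$-ball, which meets $F$ in $R$ and misses the other discs. The curve $\partial R$ divides its boundary into two discs, which up to isotopy are the compressions of $R$ along $A_i$ and along $B_i$. Push one across the ball to the other.
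\end{proof}

\begin{proposition}\label{prop:norman}
Let $A$ and $B$ be systems of $g$ discs with dual boundaries. Suppose that $A$ has a dual system $A^*$ and that $B$ has a dual system $B^*$. Then $F_A\approx F_B$ in $X\# W_g$.
\end{proposition}

\begin{proof}
Move $B\cup B^*$ by an isotopy that rotates the normal planes of $F$ near the points $\partial A_i\cap\partial B_i$, so that $A_i$ and $B_i$ leave $F$ in opposite directions there. By general position we may also assume that the interior of $A$ meets $B\cup B^*$ transversely in finitely many points. Let $G_i=S^2\times\pt$ and $G_i^*=\pt\times S^2$ be the standard spheres in the $i$th summand of $W_g$. They miss $F$ and all of the discs.

Tube the interior of each $A_i$ to $G_i$, along disjoint arcs that otherwise miss $F$, the discs and the spheres. Call the resulting discs $A_i'$. Tubing a disc to a disjoint sphere with trivial normal bundle does not change its relative normal Euler number, so the thickening along the boundary still extends. Thus $A'$ is a system, and it is dual to $A^*$. The sphere $G_i^*$ meets $A'$ in a single point, which lies on $A_i'$.

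Now apply the Norman trick. For each point $p$ at which $B$ meets the interior of some $A_i'$, take a parallel copy of $G_i^*$, and an arc in the interior of $A_i'$ from $p$ to this copy. Choose the copies to be disjoint, and choose the arcs to be disjoint and to miss all the other points at which $A'$ meets $B$, $B^*$ or the copies. Tube $B$ to each copy, using the normal circle bundle of $A'$ over the arc. This removes $p$ and creates no intersections with $F$, $A'$, $B$ or $B^*$. As before, the thickenings extend. We obtain a system $B'$ that is dual both to $B^*$ and to $A'$. Five applications of Lemma~\ref{lem:dual} in $X\# W_g$ now give
\[
F_A\approx F_{A^*}\approx F_{A'}\approx F_{B'}\approx F_{B^*}\approx F_B.\qedhere
\]
\end{proof}

\subsection{Finding dual systems and sliding discs}

\begin{lemma}\label{lem:trivial}
Let $T_1,\dots,T_g$ be disjoint punctured tori in the interior of $F$, in which every loop is null. Let $A$ be a negligible system such that $\partial A_i$ is a nonseparating curve in $T_i$ for each $i$. Then $A$ has a dual system $A^*$ with $\partial A_i^*\subseteq T_i$.
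\end{lemma}

\begin{proof}
The surface $F$ is obtained from $F_A$ by adding tubes along the arcs $\alpha_i=\pt\times[-1,1]\subseteq A_i\times[-1,1]$. Compressing $T_i$ gives a disc $D_i\subseteq F_A$ that contains both ends of $\alpha_i$. Thicken $D_i$ on one side to a $3$-ball, and let $\alpha_i^0$ be an unknotted arc in this ball with the same ends. The tube around $\alpha_i^0$ in the ball has a standard pair of dual discs: its cross-section, and a disc spanning the gap between the tube and $D_i$. It therefore suffices to move the given tubes to these standard ones, by an isotopy that preserves $F_A$ and each $D_i$.

By rotating normal planes of $F_A$, arrange that $\alpha_i$ agrees with $\alpha_i^0$ near its ends. A further full rotation at one end multiplies $\alpha_i$ by a meridian. Take a loop in $T_i$ that runs once over the tube. It has a push-off that is null-homotopic in $X\sm F$. We may take this push-off to miss $A$, because any two push-offs differ by meridians, which can be inserted away from the tube. As $A$ is negligible, the push-off is null-homotopic in $X\sm(F\cup A)$, and hence in $X\sm F_A$. There it is homotopic to the loop formed by $\alpha_i$ and $\alpha_i^0$, multiplied by a power of a meridian. So, after further rotations, $\alpha_i$ is homotopic to $\alpha_i^0$ in $X\sm F_A$, relative to neighbourhoods of the ends. Homotopic families of disjoint arcs in a $4$-manifold are isotopic, so we may assume that $\alpha_i=\alpha_i^0$ for all $i$.

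A tube around $\alpha_i$ is determined by a field of $2$-planes in the rank three normal bundle of $\alpha_i$. Since $T_i$ is orientable, the fields of the given tube and the standard tube can be oriented so as to agree at both ends. The space of oriented planes in $\R^3$ is $S^2$, which is simply connected. So the fields are homotopic relative to the ends, and the tubes are isotopic.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $A$ be a negligible system, and let $a'$ be obtained from $\partial A$ by isotopies and handle slides in $F$. Then there is a negligible system $A'$ with $\partial A'=a'$ and $F_{A'}\approx F_A$.
\end{lemma}

\begin{proof}
An isotopy of curves extends to an isotopy of $X$ preserving $F$. So consider a slide of $\partial A_1$ over $\partial A_2$ along an arc $\delta$. Let $R\subseteq F$ be a regular neighbourhood of $\partial A_1\cup\delta\cup\partial A_2$. Extend the normal directions of the two discs over $R$, to obtain a $3$-manifold
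\[
V=(R\times[0,\varepsilon])\cup A_1\cup A_2\subseteq X
\]
that meets $F$ in $R$ and misses the other discs. Slide $A_1$ over $A_2$ inside $V$, and call the new system $A'$. Up to isotopy, both $F_A$ and $F_{A'}$ are obtained by replacing $R$ with the rest of $\partial V$ and compressing along the other discs. Moreover $F\cup V\cup A$ collapses both to $F\cup A$ and to $F\cup A'$. Its complement therefore includes by a homotopy equivalence into both $X\sm(F\cup A)$ and $X\sm(F\cup A')$, so $A'$ is negligible.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:completing}

It remains to choose the curves on the middle level well. Let $Y$ be a cobordism from $\Sigma_0$ to $\Sigma_1$, viewed as an abstract $3$-manifold, each component of which meets both ends. A \emph{Heegaard surface} is the level between the $1$-handles and the $2$-handles in an ordered handle decomposition of $Y$ relative to $\Sigma_0$. It splits $Y$ into compression bodies $U_0$ and $U_1$, where $U_i$ can be built from $\Sigma_i\times I$ by adding $1$-handles. The belt circles of any such family of $1$-handles form a \emph{cut system} for $U_i$. A \emph{Heegaard stabilisation} is a connected sum with the genus one splitting of $S^3$.

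\begin{theorem}[Reidemeister~\cite{Reidemeister}, Singer~\cite{Singer}]\label{thm:RS}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{RSa} Any two Heegaard surfaces for $Y$ become isotopic after Heegaard stabilisations of each.
\item\label{RSb} Any two cut systems for $U_i$ are related by isotopies and handle slides.
\end{enumerate}
\end{theorem}

This classical theorem is usually stated for closed or orientable manifolds. Appendix~\ref{sec:appendix} recalls the standard proofs, which need neither assumption.

\begin{proof}[Proof of Theorem~\ref{thm:concordance}]
Take $Y$ from Proposition~\ref{prop:extrema}. By \ref{M2}, we may place the index $1$ critical points at height $1/4$ and the index $2$ critical points at height $3/4$. The level $F\subseteq X$ at height $1/2$ is then a Heegaard surface for $Y$. A Heegaard stabilisation of $F$ is effected by an isotopy of $Y$ in $X\times I$ that creates a cancelling pair of critical points of indices $1$ and $2$.

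By property \ref{Y3} and Theorem~\ref{thm:RS}\,\ref{RSa}, we may therefore assume that $F$ is isotopic in $Y$ to the connected sum of $\Sigma_0\times\{1/2\}$ with $g$ tori. The first $n$ are the Heegaard tori of the $S^1\times S^2$ summands, and the rest are Heegaard tori of $S^3$ summands. So $F$ contains disjoint punctured tori $T_1,\dots,T_g$, and there are cut systems $(a_i)$ for $U_0$ and $(b_i)$ for $U_1$, with $a_i$ and $b_i$ nonseparating curves in $T_i$, such that
\[
a_i=b_i\ \text{ for } i\leq n,\qquad a_i \text{ meets } b_i \text{ transversely once for } i>n.
\]
Every loop in $T_i$ is either null-homotopic in $Y$ or homotopic to a power of some $S^1\times\pt$, so it is null as a loop in $Y$. By \ref{M1}, $E_Y$ is obtained from $X\sm F$ by adding $3$-handles, so $\pi_1(X\sm F)\cong\pi_1(E_Y)$. Hence every loop in $T_i$ is null as a loop in $F$.

The index $1$ critical points present $F$ as a surface isotopic to $\Sigma_0$ with tubes added. The cross-sections of these tubes form a system $A$ such that $F_A\approx\Sigma_0$ and $\partial A$ is a cut system for $U_0$. Up to homotopy, $X\sm(F\cup A)$ is obtained from $X\sm F_A$ by removing arcs, so its fundamental group is $\pi_1(X_0)$. This injects into $\pi_1(E_Y)\cong\pi_1(X\sm F)$ by property \ref{Y2}, so $A$ is negligible. By Theorem~\ref{thm:RS}\,\ref{RSb} and Lemma~\ref{lem:slide}, we may assume that $\partial A_i=a_i$. In the same way, the index $2$ critical points give a negligible system $B$ with $F_B\approx\Sigma_1$ and $\partial B_i=b_i$.

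Lemma~\ref{lem:trivial} provides dual systems $A^*$ and $B^*$, whose $i$th boundary curves lie in $T_i$. For each $i\leq n$, exchange $A_i$ with $A_i^*$. By Lemma~\ref{lem:dual}, the new system $A$ still has a dual and still satisfies $F_A\approx\Sigma_0$. Now $A$ and $B$ have dual boundaries, so Proposition~\ref{prop:norman} gives
\[
\Sigma_0\approx F_A\approx F_B\approx\Sigma_1\quad\text{in } X\# W_g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:concordance} to the concordance from Proposition~\ref{prop:concordance}.
\end{proof}

\appendix

\section{The Reidemeister--Singer theorem for cobordisms}\label{sec:appendix}

Nothing in this appendix is new; compare \cite{Laudenbach} for part \ref{RSa} and \cite[Appendix~B]{Bonahon} for part \ref{RSb}. We may assume that $Y$ is connected.

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
\ref{RSa} By Cerf's theorem~\cite{Cerf}, see also \cite[Theorem~4.2.12]{GS}, any two ordered handle decompositions of a compact cobordism are related by isotopies, handle slides, and the creation and cancellation of pairs of handles. Creating a pair of indices $1$ and $2$ changes the Heegaard surface by a Heegaard stabilisation, an operation that is well defined up to isotopy. Creating a pair of indices $0$ and $1$, or $2$ and $3$, does not change its isotopy class, and neither do isotopies and slides.

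\ref{RSb} Let $a$ and $a'$ be cut systems for a compression body $U$ built on $\Sigma\times I$, bounding families of discs $D$ and $D'$. They have the same number of curves, and each is linearly independent in the $\Z/2$-homology of the Heegaard surface. Cutting $U$ along $D$ gives $\Sigma\times I$, with two copies of each $D_i$ in $\Sigma\times\{1\}$.

Let $c$ be a simple closed curve in the Heegaard surface that misses $a$ and is null-homotopic in $U$. Since $\pi_1(\Sigma)\to\pi_1(U)$ is injective, $c$ bounds a disc in $\Sigma\times\{1\}$. Modulo two, $[c]$ is the sum of those $[a_i]$ for which this disc contains exactly one copy of $D_i$. If $[a_i]$ appears in the sum, then sliding $a_i$ over the other copies in the disc turns it into $c$.

Suppose that $a$ meets $a'$, and make $D$ and $D'$ transverse. An arc of $D\cap D'$ that is outermost in $D'$ cuts off a subarc of $a'$ whose interior misses $a$ and whose ends lie on the same side of some $a_i$. Close up this subarc using either of the two arcs of $a_i$. The resulting curves $c_1$ and $c_2$ are null-homotopic in $U$, and so are two-sided. After a small push they miss $a$, and each meets $a'$ fewer times than $a_i$ does. Since $[c_1]+[c_2]=[a_i]$, we can slide $a_i$ to one of them. By induction we may assume that $a$ and $a'$ are disjoint. Now take the curves $a_j'$ in turn. By linear independence, the sum for $[a_j']$ involves some $a_i$ that has not yet been replaced, and we slide this curve to a parallel copy of $a_j'$.
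\end{proof}

\end{document}
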